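\documentclass{amsart}
\usepackage{amssymb,amscd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\ff}{\mathbf f}
\newcommand{\bb}{\mathbf b}
\newcommand{\qq}{\mathbf q}
\newcommand{\LL}{\mathbf L}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[A short construction of the Stickelberger splitting map]
{A short construction of the Stickelberger splitting map and its Euler systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be an abelian extension of a totally real number field and $l$ an odd
prime. Banaszak and Popescu showed that if the Stickelberger elements of one
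weight annihilate the corresponding $K$--groups along the $l$--cyclotomic tower,
then there are Stickelberger splitting maps and Euler systems in every positive
even degree, and the divisible elements of $K_{2n}(F)_l$ are annihilated. We give
a short proof. The splitting map is the composite of two maps: one induced by the
Stickelberger element on \'etale $K$--theory, and a natural section of the
Dwyer--Friedlander map. A single codescent isomorphism produces both. The
composite is canonical and Galois equivariant, and its boundary and norm relations
are formal. The argument uses neither the Rost--Voevodsky theorem nor a main
conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real number field $K$, an odd prime $l$, and an ideal $\bb$ of
$\CO_K$ prime to $l$. By a \emph{pair} $(F,\ff)$ we mean a finite abelian
extension $F/K$ together with a nonzero ideal $\ff$ of $\CO_K$ which is prime to
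$\bb$ and divisible by all primes ramified in $F$. Coates \cite{C} attached to
these data the higher Stickelberger elements $\Theta_n(F,\ff)\in\Z_l[G(F/K)]$,
recalled in \S2. For $n\ge1$, the conjecture of Coates and Sinnott \cite{CS}
predicts that $\Theta_n(F,\ff)$ kills the first term of the localization sequence
\begin{equation}\label{loc}
0\longrightarrow K_{2n}(\CO_F)_l\longrightarrow K_{2n}(F)_l
\stackrel{\partial}{\longrightarrow}
C_n(F):=\bigoplus_v K_{2n-1}(k_v)_l\longrightarrow 0 .
\end{equation}
Here $k_v$ is the residue field at the prime $v$, the subscript $l$ denotes the
$l$--primary part, and all groups are written additively.

A \emph{Stickelberger splitting map} is a homomorphism
$\Lambda:C_n(F)\to K_{2n}(F)_l$ with $\partial\Lambda=\Theta_n(F,\ff)$. For
$K=\Q$ such maps were introduced by Banaszak \cite{Ba1}, who constructed them up
to a factor $l^{v_l(n)}$, and they were linked to Euler systems in \cite{BG}.
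Banaszak and Popescu \cite{BP1} treated an arbitrary $K$, assuming annihilation in
a single weight over the fields $F_k:=F(\mu_{l^k})$. We use the following weak
form of their assumption on $(F,\ff)$.
\begin{itemize}
\item[(A)] \emph{For some $m\ge1$ and infinitely many $k$, the element
$\Theta_m(F_k,l\ff)$ annihilates $K^{et}_{2m}(\CO_{F_k}[1/l])$.}
\end{itemize}

\begin{theorem}[after Banaszak--Popescu]\label{main}
Let $n\ge1$. To every pair $(F,\ff)$ satisfying {\rm(A)} there is attached a
canonical $\Z_l[G(F/K)]$--linear map
$\Lambda=\Lambda_{F,\ff}:C_n(F)\to K_{2n}(F)_l$ with the following properties.
\begin{enumerate}
\item $\partial\Lambda=\Theta_n(F,\ff)$, and $\Lambda$ maps $K_{2n-1}(k_v)_l$
into $K_{2n}(\CO_F[1/pl])_l$, where $p$ is the characteristic of $k_v$.
\item $\Theta_n(F,\ff)$ annihilates
$div\,K_{2n}(F)_l:=\bigcap_k l^kK_{2n}(F)_l$.
\item If $(F',\ff')$ also satisfies {\rm(A)}, with $F\subseteq F'$ and
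$\ff\mid\ff'$, then
$$\Tr_{F'/F}\circ\Lambda_{F',\ff'}
=\prod_{\qq\mid\ff',\ \qq\nmid\ff}\bigl(1-N\qq^{\,n}(\qq,F)^{-1}\bigr)\cdot
\Lambda_{F,\ff}\circ N_{F'/F},$$
where $\qq$ runs over primes of $K$, $(\qq,F)$ is the Artin symbol, and
$N_{F'/F}:C_n(F')\to C_n(F)$ is the sum of the residue field transfers.
\end{enumerate}
The same holds in \'etale $K$--theory, for the composite $\Lambda^{et}$ of
$\Lambda$ with the Dwyer--Friedlander map $\rho$.
\end{theorem}

Parts (1), (2) and (3) give the splitting maps, the annihilation and the Euler
systems of Theorems 4.17, 4.23 and 5.7 of \cite{BP1}; see Remark \ref{hyp} and
Corollary \ref{ES}. That paper takes $F$ to be CM, which we do not need.

The proof in \cite{BP1} first constructs a splitting in degree $2m$ over each
$F_k$ and then carries its values to degree $2n$. This calls for norm-compatible
generators over the residue fields, negative powers of the Bott element when
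$n<m$, a computation of the boundary of a product, and a descent argument to
recover a homomorphism from the resulting elements. The Euler relation then has
to be followed through the whole construction. All of this can be avoided by
moving the \emph{annihilation statement} to degree $2n$ and splitting only
afterwards. We proceed as follows.

\smallskip
{\bf Step 1.} Modulo $l^k$, \'etale $K_{2n}$ over $F$ is the group of coinvariants
of a twist of \'etale $K_{2m}$ over $F_k$, for any $m$ and $n$
(Lemma \ref{codescent}).

{\bf Step 2.} With $m$ as in (A), Step 1 shows that $\Theta_n(F,\ff)$ kills the
kernel of the \'etale boundary map. It therefore factors through that map, and
this defines $\Lambda^{et}$ (\S4.1).

{\bf Step 3.} With $m=1$, Step 1 and Tate's theorem on $K_2$ give a natural section
$s$ of $\rho$. No Stickelberger elements, residue fields or boundary maps enter
here. We put $\Lambda:=s\Lambda^{et}$ (\S4.2).

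{\bf Step 4.} Properties (1)--(3) are read off from the definition (\S\S4.2, 4.3
and 5).
\smallskip

The tools are not new. Step 1 is a standard consequence of Tate's codescent in top
degree, and changing the weight by congruences between Stickelberger elements goes
back to Coates and Sinnott. Factoring an annihilator through the boundary map is
how \cite{BP1} begins, in degree $2m$. That $\rho$ splits as a map of abelian
groups is shown in \cite{Ba2} and \cite{Ca}, and the idea of building a natural
right inverse from Bott elements and transfers is that of Kahn's anti-Chern
classes \cite{Ka}. We prove the case we need. Our contribution is the observation
that Theorem \ref{main} separates into Steps 2 and 3, which are independent of
each other and follow from the same lemma.

Two other routes to splitting maps are known. In \cite{BP2}, an equivariant map is
built from Hecke characters attached to Brumer--Stark elements, at the cost of the
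factor $l^{v_l(n)}$. Alternatively, the equivariant main conjecture and the
Rost--Voevodsky theorem \cite{V} imply the $l$--part of the Coates--Sinnott
conjecture itself (\cite{GP}, \cite{JN}), and a splitting map follows at once from
that much deeper statement. Our proof of Theorem \ref{main} uses none of these
results. Its inputs, listed in \S\S2--3, are the Deligne--Ribet congruences and
foundational facts on $K$--theory of the kind already needed in \cite{BP1}. As in
that paper, Iwasawa theory is invoked only afterwards, to verify the assumption
(Remark \ref{uncond}).

\section{Basic facts about Stickelberger elements}

For a pair $(F,\ff)$, the partial zeta functions are defined by meromorphic
continuation from
$$\sum_{\sigma\in G(F/K)}\zeta_\ff(\sigma,z)\,\sigma^{-1}
=\prod_{\qq\nmid\ff}\bigl(1-N\qq^{-z}(\qq,F)^{-1}\bigr)^{-1},
\qquad \mathrm{Re}(z)>1,$$
and for $n\ge0$ one sets
$$\Theta_n(F,\ff):=\bigl(N\bb^{\,n+1}-(\bb,F)\bigr)
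\sum_\sigma\zeta_\ff(\sigma,-n)\,\sigma^{-1}.$$
This is the element written $\Theta_n(\bb,\ff)$ in \cite{BP1}. It depends on $\ff$
only through its prime divisors. If $(F',\ff')$ is a pair with $F\subseteq F'$ and
$\ff\mid\ff'$, comparing the two Euler products gives
\begin{equation}\label{euler}
\Theta_n(F',\ff')|_F=P_{\ff'/\ff}\,\Theta_n(F,\ff),\qquad
P_{\ff'/\ff}:=\prod_{\qq\mid\ff',\ \qq\nmid\ff}
\bigl(1-N\qq^{\,n}(\qq,F)^{-1}\bigr).
\end{equation}

Let $k\ge1$, let $\kappa:G(F_k/K)\to(\Z/l^k)^\times$ be the cyclotomic character,
and write $\Theta_n(F_k,l\ff)=\sum_\sigma\delta_n(\sigma)\sigma^{-1}$.

\begin{theorem}[Deligne--Ribet \cite{DR}]
For every pair and every $n\ge0$, the coefficients of $\Theta_n(F,\ff)$ are
$l$--integral rational numbers. Moreover,
\begin{equation}\label{DR}
\delta_n(\sigma)\equiv\bigl(N\bb\cdot\kappa(\sigma)\bigr)^n\delta_0(\sigma)
\pmod{l^k}\qquad\text{for all }\sigma\in G(F_k/K).
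\end{equation}
\end{theorem}

The congruences are often stated for ray classes, as in \cite{C}. To obtain
\eqref{DR} from that form, take as modulus a power of $l\ff$ divisible by the
conductor of $F_k/K$, and sum over the classes with Artin symbol $\sigma$.

\section{Basic facts about algebraic and \'etale $K$--theory}

In this section $E$ is any number field, $n\ge1$, and $R=\CO_E[1/d]$, where $d$ is
a positive integer divisible by $l$. We put
$$E_k:=E(\mu_{l^k}),\qquad R_k:=\CO_{E_k}[1/d],\qquad G_k:=G(E_k/E).$$
The extension $R_k/R$ is finite \'etale, with group $G_k$. For a finite extension
$E'/E$ we write $R':=\CO_{E'}[1/d]$. Transfers in $K$--theory, with or without
coefficients, are transitive, satisfy the projection formula, and commute with
automorphisms, with reduction of coefficients and with passing to a multiple of
$d$. For these and the other general facts on Quillen $K$--theory, see
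\cite[Chapters IV, V]{W}.

\subsection{The Dwyer--Friedlander map}
The groups $K_i(R)$ are finitely generated, and $K_{2n}(R)$ is finite. Dwyer and
Friedlander \cite{DF} defined a natural map of finite groups
$$\rho:K_{2n}(R)_l\longrightarrow K^{et}_{2n}(R)=H^2(R,\Z_l(n+1)).$$
We use four standard facts about it. The first two are the following.

\smallskip
{\bf (K1)} \emph{For $n=1$ the map $\rho$ is bijective} (Tate \cite{Ta}; see
\cite[8.2]{DF}).

\smallskip
{\bf (K2)} \emph{There is a commutative diagram with exact rows, natural in $d$
and under automorphisms of $E$,}
$$\minCDarrowwidth14pt
\begin{CD}
0@>>>K_{2n}(\CO_E)_l@>>>K_{2n}(R)_l@>{\partial}>>
\bigoplus_{v\mid d}K_{2n-1}(k_v)_l@>>>0\\
@. @VV{\rho}V @VV{\rho}V @| @.\\
0@>>>K^{et}_{2n}(\CO_E[1/l])@>>>K^{et}_{2n}(R)@>{\partial^{et}}>>
\bigoplus_{v\mid d}K_{2n-1}(k_v)_l@>>>0
\end{CD}$$
(\cite{So}, \cite{DF}; see \cite[\S2]{Ca}). The summands with $v\mid l$ are zero,
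and for the others we identify Quillen and \'etale $K$--theory of $k_v$.

\smallskip
The union over $d$ of the upper rows is \eqref{loc} for $E$, and
$\partial\circ\Tr_{E'/E}=N_{E'/E}\circ\partial$ for every finite extension $E'/E$.
The union of the lower rows is written
\begin{equation}\label{locet}
0\longrightarrow K^{et}_{2n}(\CO_E[1/l])\longrightarrow K^{et}_{2n}(E)_l
\stackrel{\partial^{et}}{\longrightarrow}C_n(E)\longrightarrow0 .
\end{equation}

\subsection{Finite coefficients and the Bott element}
Let $k\ge2$. Then $K_*(R;\Z/l^k)$ is a graded $\Z/l^k$--algebra, the reductions
$r_{k'/k}$ from $\Z/l^{k'}$ to $\Z/l^k$ are multiplicative, and there is a natural
ring homomorphism $\rho:K_*(R;\Z/l^k)\to K^{et}_*(R;\Z/l^k)$ compatible with the
reductions and with the map $\rho$ above. The Bockstein sequences give
\begin{equation}\label{bock}
K_{2n}(R)_l=\varprojlim_kK_{2n}(R;\Z/l^k),\qquad
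K^{et}_{2n}(R)/l^k\subseteq K^{et}_{2n}(R;\Z/l^k);
\end{equation}
the equality holds because $K_{2n}(R)$ is finite and $K_{2n-1}(R)$ is finitely
generated.

Choose generators $\zeta_k$ of $\mu_{l^k}$ with $\zeta_{k+1}^l=\zeta_k$. The Bott
element $\beta_k$ is the image of $\zeta_k$ under the natural homomorphism
$\mu_{l^k}\to K_2(R_k;\Z/l^k)$. It satisfies $r_{k'/k}(\beta_{k'})=\beta_k$ over
$R_{k'}$. The remaining two facts say that the spectral sequence from \'etale
cohomology to \'etale $K$--theory respects products and transfers.

\smallskip
{\bf (K3)} \emph{On the subgroup $K^{et}_{2n}(R_k)/l^k=H^2(R_k,\Z/l^k(n+1))$,
multiplication by $\rho(\beta_k)$ is cup product with $\zeta_k$} \cite[\S5]{DF}.

\smallskip
{\bf (K4)} \emph{If $R'/R$ is finite \'etale, then $\rho$ commutes with the
transfers, with or without coefficients, and on the groups $H^2$ the \'etale
transfer is the corestriction} (\cite[\S6]{DF}; for the second assertion see also
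\cite[Theorem 10.1]{BM}, stated in Thomason's model of \'etale $K$--theory).

\smallskip
For any $E'/E$, the extension $R'/R$ is \'etale once $d$ is divisible enough. So
the corestrictions define $\Tr_{E'/E}:K^{et}_{2n}(E')_l\to K^{et}_{2n}(E)_l$, and
$\rho$ commutes with $\Tr_{E'/E}$.

\subsection{Codescent}
\begin{lemma}\label{codescent}
For all $m,n,k\ge1$, the rule $x\otimes t\mapsto\mathrm{cor}(x\cup t)$ defines an
isomorphism
$$c_k:\bigl(K^{et}_{2m}(R_k)\otimes\Z/l^k(n-m)\bigr)_{G_k}
\stackrel{\cong}{\longrightarrow}K^{et}_{2n}(R)/l^k.$$
It commutes with every automorphism of $E_k$ preserving $E$, the action on the
tensor product being diagonal.
\end{lemma}

\begin{proof}
The cohomology of $R$ is that of the Galois group of the maximal extension of $E$
unramified outside $d\infty$. As $l$ is odd, this group has $l$--cohomological
dimension at most $2$, and its cohomology with finite $l$--primary coefficients is
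finite \cite[\S8.3]{NSW}. Hence $H^2(R,-)$ is right exact on such coefficients,
and $H^2(R,\Z_l(j))/l^k=H^2(R,\Z/l^k(j))$. The same holds for $R_k$.

Put $M=\Z/l^k(n+1)$. Over $R_k$ the sheaf $\Z/l^k(n-m)$ is constant, so the cup
product and Shapiro's lemma give
$$K^{et}_{2m}(R_k)\otimes\Z/l^k(n-m)\cong H^2(R_k,M)\cong H^2(R,\Z[G_k]\otimes M).$$
On the right, $G_k$ acts by translation on $\Z[G_k]$, and the corestriction is
induced by the augmentation $\Z[G_k]\otimes M\to M$. The augmentation identifies
$M$ with the coinvariants of this action, and the right exact functor $H^2(R,-)$
commutes with coinvariants. So $c_k$ is bijective. The last assertion is the
naturality of cup product and corestriction.
\end{proof}

\section{Construction of the splitting maps and a first application}

Fix $n\ge1$.

\subsection{Constructing $\Lambda^{et}$}

\begin{proposition}\label{twist}
If $(F,\ff)$ satisfies {\rm(A)}, then $\Theta_n(F,\ff)$ annihilates
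$K^{et}_{2n}(\CO_F[1/l])$.
\end{proposition}

\begin{proof}
Let $R=\CO_F[1/l]$. Take $m$ and $k$ as in (A), with $k$ so large that $l^k$ kills
the finite group $K^{et}_{2n}(R)$. Put $\theta_j=\Theta_j(F_k,l\ff)$. For
$x\in K^{et}_{2m}(R_k)$ and $t\in\Z/l^k(n-m)$, the congruences \eqref{DR} for $n$
and for $m$ give
$$\theta_n(x\otimes t)
=\sum_\sigma\delta_n(\sigma)\kappa(\sigma)^{m-n}\,(\sigma^{-1}x)\otimes t
=N\bb^{\,n-m}\,(\theta_mx)\otimes t=0 .$$
By Lemma \ref{codescent}, $\theta_n|_F$ kills $K^{et}_{2n}(R)/l^k=K^{et}_{2n}(R)$.
By \eqref{euler}, $\theta_n|_F=P_{l\ff/\ff}\,\Theta_n(F,\ff)$. Since $n\ge1$, the
factor $P_{l\ff/\ff}$ is congruent to $1$ modulo $l$, and so it is a unit of
$\Z_l[G(F/K)]$.
\end{proof}

Thus multiplication by $\Theta_n(F,\ff)$ on $K^{et}_{2n}(F)_l$ factors through the
surjection $\partial^{et}$ of \eqref{locet}.

\begin{definition}
For $(F,\ff)$ satisfying (A), let $\Lambda^{et}:C_n(F)\to K^{et}_{2n}(F)_l$ be the
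unique map such that
\begin{equation}\label{def}
\Lambda^{et}\circ\partial^{et}=\Theta_n(F,\ff).
\end{equation}
It is $\Z_l[G(F/K)]$--linear, because $\partial^{et}$ is and the group ring is
commutative.
\end{definition}

\subsection{Constructing $\Lambda$}
The next statement does not involve (A). A reader willing to use the
Rost--Voevodsky theorem may take $s=\rho^{-1}$ and skip its proof.

\begin{proposition}[cf.\ Kahn \cite{Ka}]\label{section}
For every number field $E$ there is a canonical homomorphism
$s:K^{et}_{2n}(E)_l\to K_{2n}(E)_l$ with $\rho s=\mathrm{id}$. It maps
$K^{et}_{2n}(R)$ into $K_{2n}(R)_l$ for each $R=\CO_E[1/d]$ with $l\mid d$, and it
commutes with automorphisms and with transfers.
\end{proposition}

\begin{proof}
For $k\ge2$ define
\begin{gather*}
\varphi_k:\bigl(K_2(R_k)\otimes\Z/l^k(n-1)\bigr)_{G_k}
\longrightarrow K_{2n}(R;\Z/l^k),\\
y\otimes\zeta_k^{\otimes(n-1)}\longmapsto\Tr_{R_k/R}(y*\beta_k^{n-1}).
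\end{gather*}
This is well defined: an element $\sigma\in G_k$ multiplies
$\zeta_k^{\otimes(n-1)}$ and $\beta_k^{n-1}$ by the same unit of $\Z/l^k$, and
$\Tr_{R_k/R}\circ\sigma=\Tr_{R_k/R}$. By (K1), the source of $\varphi_k$ is the
source of $c_k$ for $m=1$. By (K3) and (K4), $\rho\varphi_k=c_k$. Lemma
\ref{codescent} therefore shows that $\rho$ maps
$$B_k(R):=\mathrm{Im}\,\varphi_k=\Tr_{R_k/R}\bigl(K_2(R_k)*\beta_k^{n-1}\bigr)$$
isomorphically onto $K^{et}_{2n}(R)/l^k$.

The subgroup $B_k(R)$ is unchanged if $\beta_k$ is multiplied by a unit. Hence it
does not depend on $\zeta_k$, and it is preserved by the automorphisms of $E$,
since these extend to $E_k$. The groups $B_k$ are also preserved on passing to a
multiple of $d$. Finally, for a finite extension $E'/E$, for $k'\ge k$ and for
$y\in K_2(R'_{k'})$, the projection formula gives
$$r_{k'/k}\,\Tr_{R'_{k'}/R}(y*\beta_{k'}^{n-1})
=\Tr_{R'_{k'}/R}(y*\beta_{k}^{n-1})
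=\Tr_{R_k/R}\bigl(\Tr_{R'_{k'}/R_k}(y)*\beta_k^{n-1}\bigr).$$
With $E'=E$ this says that $r_{k'/k}B_{k'}(R)\subseteq B_k(R)$. With $k'=k$ it says
that $\Tr_{R'/R}B_k(R')\subseteq B_k(R)$.

By \eqref{bock}, $B(R):=\varprojlim_kB_k(R)$ is a subgroup of $K_{2n}(R)_l$, and
$\rho$ maps it isomorphically onto
$\varprojlim_kK^{et}_{2n}(R)/l^k=K^{et}_{2n}(R)$. So $\rho$ maps
$B(E):=\bigcup_dB(\CO_E[1/d])$ isomorphically onto $K^{et}_{2n}(E)_l$. Let $s$ be
the inverse. Automorphisms and transfers preserve the groups $B$ and commute with
$\rho$, hence they commute with $s$.
\end{proof}

Note that (K2) gives
\begin{equation}\label{ds}
\partial s=\partial^{et}\rho s=\partial^{et}.
\end{equation}

\begin{definition}
For $(F,\ff)$ satisfying (A), put $\Lambda:=s\circ\Lambda^{et}$. This map is
$\Z_l[G(F/K)]$--linear, and $\rho\Lambda=\Lambda^{et}$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}\,(1)]
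Let $\xi\in K_{2n-1}(k_v)_l$ with $v\mid p$, and let $R=\CO_F[1/pl]$. By (K2),
$\xi=\partial^{et}x$ for some $x\in K^{et}_{2n}(R)$. Then
$\Lambda^{et}\xi=\Theta_n(F,\ff)x$ lies in $K^{et}_{2n}(R)$, so $\Lambda\xi$ lies
in $K_{2n}(R)_l$. By \eqref{ds},
$\partial\Lambda\xi=\partial^{et}\Lambda^{et}\xi=\Theta_n(F,\ff)\xi$.
\end{proof}

\begin{remark}\label{hyp}
The assumption in \cite{BP1} is that $\Theta_m(F_k,\ff_k)$ kills
$K_{2m}(\CO_{F_k})_l$, or its \'etale analogue, for all $k$, where $\ff$ and
$\ff_k$ are the conductors of $F/K$ and $F_k/K$. Either version implies (A).
Indeed, for large $k$ every prime above $l$ ramifies in $F_k/K$, so $\ff_k$ and
$l\ff$ have the same prime divisors; and $K^{et}_{2m}(\CO_{F_k}[1/l])$ is a
quotient of $K_{2m}(\CO_{F_k})_l$, by (K2) and Proposition \ref{section} with
$d=l$. In the same way, the assumption of \cite[\S5]{BP1} implies (A) for the
pairs $(F_\LL,\LL\ff)$ of \S5 below.
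\end{remark}

\subsection{Annihilating the divisible elements}

\begin{proof}[Proof of Theorem \ref{main}\,(2)]
By part (1), the endomorphism $\Gamma:=\Theta_n(F,\ff)-\Lambda\partial$ of
$K_{2n}(F)_l$ satisfies $\partial\Gamma=0$. It thus takes values in the finite
group $K_{2n}(\CO_F)_l$. A homomorphism to a direct sum of finite $l$--groups
kills all divisible elements. So if $x$ is divisible, then $\Gamma x=0$ and
$\partial x=0$, whence $\Theta_n(F,\ff)x=0$. The \'etale case is identical.
\end{proof}

The map $\Gamma$ is the complementary splitting of \cite{BP1}, where it is credited
to a suggestion of Soul\'e.

\begin{remark}\label{uncond}
Banaszak and Popescu verify their assumption, when the relevant Iwasawa
$\mu$--invariant vanishes, by quoting Greither--Popescu \cite[Theorem 6.11]{GP}.
Johnston and Nickel \cite[Theorem 1.5]{JN} have since removed the condition on
$\mu$. For a pair $(E,\mathbf e)$ with $l\mid\mathbf e$, their theorem implies that
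$a\sum_\sigma\zeta_{\mathbf e}(\sigma,-1)\sigma^{-1}$ kills $K_2(\CO_E)_l$ whenever
$a\in\Z_l[G(E/K)]$ kills $H^0(E,\Q_l/\Z_l(2))$. Taking
$(E,\mathbf e)=(F_k,l\ff)$ and $a=N\bb^2-(\bb,E)$, and using (K1), we get (A) with
$m=1$. So Theorem \ref{main} applies to every pair. In particular, part (2) gives
\cite[Theorem 4.26]{BP1}, with no condition on $\mu$.
\end{remark}

\section{Constructing the Euler systems}

\begin{proof}[Proof of Theorem \ref{main}\,(3)]
Write $\Tr=\Tr_{F'/F}$, $N=N_{F'/F}$ and $P=P_{\ff'/\ff}$. Since $s$ commutes with
$\Tr$, the identity $\partial\,\Tr=N\partial$ and \eqref{ds} give
$\partial^{et}\Tr=N\partial^{et}$. By \eqref{def} and \eqref{euler}, on
$K^{et}_{2n}(F')_l$ we have
$$\Tr\,\Lambda^{et}_{F',\ff'}\,\partial^{et}
=\Tr\,\Theta_n(F',\ff')
=P\,\Theta_n(F,\ff)\,\Tr
=P\,\Lambda^{et}_{F,\ff}\,\partial^{et}\,\Tr
=P\,\Lambda^{et}_{F,\ff}\,N\,\partial^{et}.$$
As $\partial^{et}$ is surjective,
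$\Tr\,\Lambda^{et}_{F',\ff'}=P\,\Lambda^{et}_{F,\ff}\,N$. Applying $s$ gives the
same relation for $\Lambda$.
\end{proof}

Fix a pair $(F,\ff)$. Let $\LL$ range over the squarefree ideals of $\CO_K$ prime
to $l\bb\ff$, and let $F_\LL$ be the compositum of $F$ with the ray class field of
$K$ modulo $\LL$. Take a prime $v$ of $F$ above $p\neq l$ and extend it to an
algebraic closure of $F$. This determines a prime $v(\LL)$ of each $F_\LL$. By
Quillen's computation for finite fields, the groups $K_{2n-1}(k_{v(\LL)})_l$ are
finite cyclic and the transfers between them are surjective. Their sets of
generators thus form an inverse system of nonempty finite sets, and we may choose
generators $\xi_\LL$ compatible with the transfers.

\begin{corollary}\label{ES}
Suppose that all the pairs $(F_\LL,\LL\ff)$ satisfy {\rm(A)}. Then the elements
$$\lambda_\LL:=\Lambda_{F_\LL,\LL\ff}(\xi_\LL)\in K_{2n}(\CO_{F_\LL}[1/pl])_l$$
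form an Euler system. More precisely, for every $\LL$ and every prime
$\qq\nmid l\bb\ff\LL$,
\begin{gather*}
\partial\lambda_\LL=\Theta_n(F_\LL,\LL\ff)\,\xi_\LL,\\
\Tr_{F_{\LL\qq}/F_\LL}(\lambda_{\LL\qq})
=\bigl(1-N\qq^{\,n}(\qq,F_\LL)^{-1}\bigr)\lambda_\LL .
\end{gather*}
Their images in $K$--theory with coefficients $\Z/l^k$, and in \'etale
$K$--theory, satisfy the same relations.
\end{corollary}

\begin{proof}
Apply parts (1) and (3) of Theorem \ref{main}. The resulting norm relation holds
already in $K_{2n}(\CO_{F_\LL}[1/pl])_l$, because this group injects into
$K_{2n}(F_\LL)_l$. Reduction modulo $l^k$ and $\rho$ commute with the boundary
maps, the transfers and the Galois action, which gives the last assertion.
\end{proof}

\begin{remark}
For generators that are not assumed compatible, Theorem \ref{main}\,(3) gives the
same relation with $\lambda_\LL$ replaced on the right by
$\Lambda_{F_\LL,\LL\ff}(N_{F_{\LL\qq}/F_\LL}\xi_{\LL\qq})$. This is the form of
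\cite[Theorems 5.3 and 5.7]{BP1}. (The exponent $-1$ on the Artin symbol is
printed in the first of these and should also be read in the second.)
\end{remark}

\end{document}
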